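\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
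\newcommand{\ct}{\mathcal T}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\numberwithin{equation}{section}
\begin{document}

\title[The Koenig--Yang correspondences via Loewy length]{The Koenig--Yang
correspondences via Loewy length and approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Koenig and Yang's theorem relating silting
objects, simple-minded collections, bounded $t$-structures with length heart and
bounded co-$t$-structures over a finite-dimensional algebra. The radical
filtration of complexes bounds the Loewy length of any length heart. This makes
the aisle functorially finite, and Wakamatsu's lemma then yields a
co-$t$-structure and a silting object. The correspondences are obtained inside the
bounded derived category, without dg algebras, homotopy colimits or
representability theorems.
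\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over an arbitrary field $K$. Its
projective modules, its simple modules and its module category determine one
another. Koenig and Yang \cite{KY} showed that the same holds for the derived
analogues of these data. Their theorem concerns four sets, two consisting of
generators and two consisting of decompositions of a triangulated category:
\begin{itemize}
\item[(1)] the \emph{silting objects} of $K^b(\proj\Lambda)$, up to equivalence;
\item[(2)] the \emph{simple-minded collections} of $\cd^b(\mod\Lambda)$, up to
equivalence;
\item[(3)] the bounded \emph{$t$-structures} on $\cd^b(\mod\Lambda)$ whose heart
is a length category;
\item[(4)] the bounded \emph{co-$t$-structures} on $K^b(\proj\Lambda)$.
\end{itemize}
Equivalence means having the same additive closure. The purpose of this article is
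to give a simpler proof of their main result \cite[Theorem 6.1]{KY}.

\begin{theorem*}[\bf\ref{t:main}]
The sets \emph{(1)}, \emph{(2)}, \emph{(3)} and \emph{(4)} are in bijection, by
means of the maps $\phi_{ij}$ of Koenig and Yang.
\end{theorem*}

The difficulty is to produce a silting object from a length heart $\ch$. We do this
in three steps.
\begin{itemize}
\item[$\cdot$] The powers of the radical of $\Lambda$ filter every complex by a
fixed number of semisimple complexes. Taking cohomology with values in $\ch$
bounds the Loewy length of all objects of $\ch$ (Proposition~\ref{p:loewy}).
\item[$\cdot$] It follows that the aisle is a \emph{finite} extension product of a
shifted standard aisle and of subcategories of the form $\add X$. Hence it is
functorially finite (Lemma~\ref{l:criterion}).
\item[$\cdot$] By Wakamatsu's lemma, the perfect complexes in the aisle form one
half of a bounded co-$t$-structure. Its co-heart provides the silting object.
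\end{itemize}
The same two lemmas also produce a $t$-structure from a silting object. We prove
every step, including the formal correspondences between (1) and (4) and between
(2) and (3). Only textbook facts on derived categories and $t$-structures are
assumed.

The proof of the correspondences is complete at the end of Section~\ref{ss:proof}.
The rest of the article supplements it. Section~\ref{ss:rickard} checks that the
silting object obtained here is the one constructed in \cite{KY}, and
Section~\ref{s:mutation} recovers \cite[Theorems 7.12 and 7.13]{KY}:

\begin{theorem*}[\bf\ref{t:order} and \ref{t:mutation}]
The bijections are isomorphisms of partially ordered sets, and they are compatible
with left and right mutation.
\end{theorem*}

We close the introduction by comparing this proof with earlier work. In \cite{KY},
the silting object is built by Rickard's method \cite{Ri}. One forms a homotopy
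colimit in $\cd(\Mod\Lambda)$, shows that it is a bounded complex of
finite-dimensional injectives, applies the inverse Nakayama functor, and then
verifies self-orthogonality and generation. The opposite direction uses Morita
theory for non-positive dg algebras. Su and Yang \cite{SY}, Zhang \cite{Zh} and
Fushimi \cite{Fu} extended the theorem to dg algebras by Koszul duality, the last
two using results of Keller and Nicol\'as \cite{KN}. Hu and Liu \cite{HL} extended
it to metric completions inside compactly generated categories, under a strong
generation hypothesis. The radical filtration used here is an elementary form of
strong generation. These papers cover more general settings, and all of them pass
through an enhancement or a category with infinite coproducts. The present proof of
the correspondences needs neither.

The relevance of functorial finiteness is known. Keller and Vossieck \cite{KV}
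described aisles by approximations. Coelho Sim\~oes, Pauksztello and Ploog
\cite{CPP} and Bonfert \cite{Bf} gave criteria for the existence of adjacent
co-$t$-structures and of silting collections in terms of having enough
Ext-projectives. Gupta \cite{Gu} and Huang and Zhang \cite{HZ} related silting
complexes of bounded length to functorially finite torsion classes in extended
hearts; the bijection below between silting objects and `good aisles' is a variant
of theirs. Fushimi \cite{Fu} deduced the functorial finiteness of length hearts
\emph{from} the correspondence. What appears to be new here is that this finiteness
has a direct proof of a few lines, from which the correspondence follows.

The individual tools are also known. Lemma~\ref{l:chen} is Chen's triangulated
version \cite{Ch} of a theorem of Gentle and Todorov, and Chen already combined that
theorem with radical filtrations in module categories. Lemma~\ref{l:wakamatsu} is
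in \cite{IY}. Rouquier \cite{Ro} used the radical filtration of complexes to bound
the dimension of $\cd^b(\mod\Lambda)$, and estimates of the Loewy length of homology
along such filtrations occur in \cite{ABIM}. The arguments relating (1) and (4)
are adapted from \cite{AI,Bo,MSSS}. The correspondence between (2) and (3) is due
to Al-Nofayee \cite{Al}, see also \cite{Sc}; the exchange of factors by which we
prove it goes back to \cite[1.3.13--1.3.14]{BBD}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Notation}
Let $J$ be the radical of $\Lambda$, put $S=\Lambda/J$ and fix $\ell\geq1$ with
$J^\ell=0$. Modules are right modules. We write
\[\cd=\cd^b(\mod\Lambda),\qquad \cp=K^b(\proj\Lambda)=\thick(\Lambda)\subseteq\cd,\]
where $\thick$ stands for closure under shifts, extensions and direct summands.
The category $\cd$ is Hom-finite and Krull--Schmidt, with suspension $\Sigma$.
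Subcategories are full and closed under isomorphisms.

Let $\ca$ and $\cb$ be classes of objects of $\cd$. We denote by $\ca^\perp$ and
${}^\perp\ca$ the classes of all $Y\in\cd$ with $\Hom(\ca,Y)=0$ and with
$\Hom(Y,\ca)=0$, respectively. The class $\ca*\cb$ consists of the objects $Y$
admitting a triangle $A\to Y\to B\to\Sigma A$ with $A\in\ca$ and $B\in\cb$. The
operation $*$ is associative by the octahedral axiom. We write
$\langle\ca\rangle$ for the closure of $\ca\cup\{0\}$ under extensions, and
$\add\ca$ for the class of direct summands of finite direct sums of objects of
$\ca$. The class $\add\langle\ca\rangle$ is again closed under extensions, as one
sees by adding complements to the outer terms of a triangle. Since a triangle with
a zero morphism splits,
\begin{equation}\label{eq:split}
Y\in\ca*\cb\ \text{ and }\ \Hom(Y,\cb)=0\quad\Longrightarrow\quad Y\in\add\ca.
\end{equation}

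\subsection{Truncations}
Let $\cd^{\leq n}$ and $\cd^{\geq n}$ consist of the complexes with cohomology in
degrees $\leq n$ and $\geq n$, respectively. Then
$\cd^{\leq0}=\add\langle\Sigma^mS\mid m\geq0\rangle$. Let $\cp_{\geq n}$ consist of
the objects isomorphic to a bounded complex of finitely generated projectives
concentrated in degrees $\geq n$. Canonical truncation of a complex and brutal
truncation of its projective resolution give
\begin{align}
\cd&=\cd^{\leq n}*\cd^{\geq n+1},&\Hom(\cd^{\leq n},\cd^{\geq n+1})&=0,
\label{eq:smart}\\
\cd&=\cp_{\geq n+1}*\cd^{\leq n},&\Hom(\cp_{\geq n+1},\cd^{\leq n})&=0.
\label{eq:brutal}
\end{align}

\subsection{Approximations}
A \emph{left $\ca$-approximation} of $Y$ is a morphism $f:Y\to A$ with $A\in\ca$
through which all morphisms from $Y$ to objects of $\ca$ factor. It is
\emph{minimal} if $ef=f$ forces $e\in\End(A)$ to be invertible. If all objects of
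$\cd$ have left $\ca$-approximations, $\ca$ is \emph{covariantly finite}. The dual
notions are \emph{right approximation} and \emph{contravariantly finite}, and
\emph{functorially finite} means both covariantly and contravariantly finite.

We start from two examples. For an object $X$, the subcategory $\add X$ is
functorially finite because $\cd$ is Hom-finite. The subcategory $\cd^{\leq n}$ is
functorially finite by \eqref{eq:smart} and \eqref{eq:brutal}.

\begin{lemma}[{\cite[Theorem 1.4]{Ch}}]\label{l:chen}
If $\ca$ and $\cb$ are functorially finite, so is $\ca*\cb$.
\end{lemma}

\begin{proof}
By duality it suffices to construct left approximations. Given $Y$, form triangles
\[Y_1\xrightarrow{u}Y\to B\to\Sigma Y_1,\qquad
Y_2\xrightarrow{v}Y_1\to A\to\Sigma Y_2\]
on a left $\cb$-approximation of $Y$ and a left $\ca$-approximation of $Y_1$. The
cone $C$ of $uv$ lies in $\ca*\cb$ by the octahedral axiom. Consider a morphism
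$f:Y\to Z$ and a triangle $A'\to Z\to B'\to\Sigma A'$ with $A'\in\ca$ and
$B'\in\cb$. Every morphism $Y\to B'$ vanishes on $u$, so $fu$ factors through $A'$.
Every morphism $Y_1\to A'$ vanishes on $v$, so $fuv=0$. Hence $f$ factors through
$Y\to C$.
\end{proof}

\begin{lemma}[{Wakamatsu's lemma, \cite[Proposition 2.3]{IY}}]\label{l:wakamatsu}
Let $\cu\subseteq\cd$ be closed under extensions and direct summands. If $\cu$ is
covariantly finite, then $\cd={}^\perp\cu*\cu$. If $\cu$ is contravariantly finite,
then $\cd=\cu*\cu^\perp$.
\end{lemma}

\begin{proof}
The two statements are dual, and we prove the first. Choose a left
$\cu$-approximation $f:Y\to U$ with $\dim\End(U)$ as small as possible. It is
minimal by Fitting's lemma. Form a triangle
$W\xrightarrow{k}Y\xrightarrow{f}U\xrightarrow{h}\Sigma W$. We show that any
$g:W\to U'$ with $U'\in\cu$ is zero. In the triangle
\[U'\to E\xrightarrow{p}U\xrightarrow{(\Sigma g)h}\Sigma U'\]
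we have $E\in\cu$. Since $hf=0$, the morphism $f$ lifts along $p$, and the lift
factors through $f$. Thus $f=psf$ for some $s:U\to E$. By minimality $p$ is a split
epimorphism, so $(\Sigma g)h=0$. Therefore $g=g'k$ for some $g':Y\to U'$. As $g'$
factors through $f$ and $fk=0$, we get $g=0$.
\end{proof}

\section{The four structures}\label{s:four}

\subsection{Silting objects}
An object $M\in\cp$ is \emph{silting} if $\thick(M)=\cp$ and $\Hom(M,\Sigma^mM)=0$
for all $m>0$.

\subsection{Simple-minded collections}
Objects $X_1,\ldots,X_r$ of $\cd$ form a \emph{simple-minded collection} if
$\thick(X_1,\ldots,X_r)=\cd$, each $\End(X_i)$ is a division algebra, and
$\Hom(X_i,\Sigma^mX_j)=0$ whenever $m<0$, or $m=0$ and $i\neq j$.

\subsection{$t$-structures}
A \emph{$t$-structure} on $\cd$ is a pair $(\cc^{\leq0},\cc^{\geq0})$ of
subcategories, stable under $\Sigma$ and $\Sigma^{-1}$ respectively, with
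\[\Hom(\cc^{\leq0},\Sigma^{-1}\cc^{\geq0})=0,\qquad
\cd=\cc^{\leq0}*\Sigma^{-1}\cc^{\geq0}.\]
It is \emph{bounded} if each of the two halves contains a shift of every object.

We use the following facts from \cite[Section 1.3]{BBD}. One has
$\cc^{\geq0}=(\Sigma\cc^{\leq0})^\perp$ and
$\cc^{\leq0}={}^\perp(\Sigma^{-1}\cc^{\geq0})$, so the \emph{aisle} $\cc^{\leq0}$
determines the $t$-structure. The \emph{heart} $\ch=\cc^{\leq0}\cap\cc^{\geq0}$ is
abelian, and its short exact sequences are given by the triangles with terms in
$\ch$. There is a cohomological functor $H^0:\cd\to\ch$ restricting to the identity
on $\ch$; we put $H^m=H^0\Sigma^m$. Each $Y\in\cc^{\leq0}$ lies in
$\Sigma\cc^{\leq0}*H^0(Y)$. In the bounded case, each $Y\in\cd$ is an iterated
extension of the finitely many non-zero objects $\Sigma^{-m}H^m(Y)$.

The symbol $H^m$ always refers to the $t$-structure under discussion. We speak of a
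\emph{length heart} if all objects of $\ch$ have finite length.

\subsection{Co-$t$-structures}
A \emph{co-$t$-structure} \cite{Bo,Pa} on $\cp$ is a pair
$(\cc_{\geq0},\cc_{\leq0})$ of additive subcategories of $\cp$, closed under direct
summands and stable under $\Sigma^{-1}$ and $\Sigma$ respectively, with
\[\Hom(\cc_{\geq0},\Sigma\cc_{\leq0})=0,\qquad\cp=\cc_{\geq0}*\Sigma\cc_{\leq0}.\]
It is \emph{bounded} if each half contains a shift of every object of $\cp$. Its
\emph{co-heart} is $\cc_{\geq0}\cap\cc_{\leq0}$. By \eqref{eq:split} and its dual,
$\cc_{\geq0}$ and $\Sigma\cc_{\leq0}$ are each other's perpendicular categories in
$\cp$. Hence both halves are closed under extensions, and two co-$t$-structures are
equal as soon as each half of the first is contained in the corresponding half of
the second.

\section{Functorially finite aisles and length hearts}\label{s:aisles}

\subsection{Good aisles}
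The following auxiliary notion will link (1), (3) and (4).

\begin{definition}
A subcategory $\cu$ of $\cd$ is a \emph{good aisle} if
\begin{itemize}
\item[(A1)] it is closed under $\Sigma$, extensions and direct summands,
\item[(A2)] $\cd^{\leq-a}\subseteq\cu\subseteq\cd^{\leq a}$ for some $a\geq1$,
\item[(A3)] it is functorially finite.
\end{itemize}
\end{definition}

Condition (A2) implies that, for given $Y\in\cd$ and $P\in\cp$,
\begin{equation}\label{eq:far}
\Hom(\Sigma^n\cu,Y)=0=\Hom(P,\Sigma^n\cu)\qquad\text{for }n\gg0.
\end{equation}

\begin{lemma}\label{l:criterion}
Let $\cu$ satisfy \emph{(A1)} and \emph{(A2)}. Suppose that $\cu=\ce*\Sigma\cu$ or
$\cu=\Sigma\cu*\ce$ for some $\ce\subseteq\cu$ which is functorially finite in
$\cd$. Then $\cu$ is a good aisle.
\end{lemma}

\begin{proof}
We have $\Sigma^{2a}\cu\subseteq\cd^{\leq-a}\subseteq\cu$. In the first case,
iteration gives
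\[\cu=\ce*\cdots*\Sigma^{2a-1}\ce*\Sigma^{2a}\cu
\subseteq\ce*\cdots*\Sigma^{2a-1}\ce*\cd^{\leq-a}\subseteq\cu.\]
So equality holds throughout, and Lemma~\ref{l:chen} applies. In the second case,
reverse the order of the factors.
\end{proof}

\begin{lemma}\label{l:good}
Let $\cu$ and $\cu'$ be good aisles.
\begin{itemize}
\item[(a)] $t(\cu)=(\cu,(\Sigma\cu)^\perp)$ is a bounded $t$-structure on $\cd$.
\item[(b)] $w(\cu)=({}^\perp(\Sigma\cu),\cu\cap\cp)$ is a bounded co-$t$-structure
on $\cp$.
\item[(c)] If $\cu'\cap\cp\subseteq\cu\cap\cp$, then $\cu'\subseteq\cu$. In
particular, $w$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a$ such that (A2) holds for both aisles.

(a) The pair is a $t$-structure by Lemma~\ref{l:wakamatsu}. It is bounded because
its halves contain $\cd^{\leq-a}$ and $\cd^{\geq a}$.

(b) An object of ${}^\perp(\Sigma\cu)$ has no non-zero morphism to
$\cd^{\leq-a-1}$, so it lies in $\cp$ by \eqref{eq:brutal} and \eqref{eq:split}.
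For $Y\in\cp$, Lemma~\ref{l:wakamatsu} gives a triangle
$Y'\to Y\to Y''\to\Sigma Y'$ with $Y'\in{}^\perp(\Sigma\cu)$ and $Y''\in\Sigma\cu$.
Since $Y'$ and $Y$ lie in $\cp$, so does $Y''$. The other axioms follow from (A1).
The halves contain $\cp_{\geq a}$ and $\cd^{\leq-a}\cap\cp$, which gives
boundedness.

(c) Let $Y\in\cu'$. By \eqref{eq:brutal} there is a triangle
$P\to Y\to Z\to\Sigma P$ with $P\in\cp$ and $Z\in\cd^{\leq-a-1}$. Then
$P\in\Sigma^{-1}Z*Y\subseteq\cu'$. Hence $P\in\cu$, and $Y\in P*Z\subseteq\cu$.
\end{proof}

\subsection{The Loewy length of a length heart}
The next result is the key step.

\begin{proposition}\label{p:loewy}
Let $\ch$ be the heart of a bounded $t$-structure on $\cd$, and assume that it is a
length heart. Then $\ch$ has only finitely many simple objects $X_1,\ldots,X_r$ up
to isomorphism, and there is an integer $n$ such that
\[\ch=\underbrace{\cx*\cdots*\cx}_{n},\qquad
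\text{where }\cx=\add(X_1\oplus\cdots\oplus X_r).\]
In particular, $\ch$ is functorially finite in $\cd$.
\end{proposition}

\begin{proof}
Let $c$ be the length of $G=\bigoplus_mH^m(S)\in\ch$. Let $X_1,\ldots,X_r$ be the
distinct composition factors of $G$, and define $\cx$ accordingly. The $n$-fold
product $\ch_n=\cx*\cdots*\cx$ consists of the objects of $\ch$ having an $n$-step
filtration with factors in $\cx$. As the objects of $\cx$ are semisimple, $\ch_n$ is
closed under subobjects, quotients and finite direct sums. In particular
$\add G\subseteq\ch_c$.

Let $Y$ be a bounded complex of finite-dimensional modules. It has subcomplexes
\[Y\supseteq YJ\supseteq\cdots\supseteq YJ^\ell=0.\]
Each $YJ^k/YJ^{k+1}$ is a bounded complex of semisimple modules, so in $\cd$ it is a
finite direct sum of shifts of summands of $S$. Thus the last term of the exact
sequence
\[H^0(YJ^{k+1})\longrightarrow H^0(YJ^k)\longrightarrow H^0(YJ^k/YJ^{k+1})\]
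lies in $\add G\subseteq\ch_c$. Descending induction on $k$ gives
$H^0(YJ^k)\in\ch_{c(\ell-k)}$, and so $H^0(Y)\in\ch_{c\ell}$. Applying this to
$Y\in\ch$ yields $\ch=\ch_{c\ell}$. Hence the $X_i$ are all the simple objects, and
$\ch$ is functorially finite by Lemma~\ref{l:chen}.
\end{proof}

\begin{remark}
The nilpotency of $J$ is essential. The category of finite-dimensional
$K[[x]]$-modules is a length heart in its bounded derived category and has a single
simple object. It has unbounded Loewy length and no non-zero projective object.
\end{remark}

\section{The maps}\label{s:maps}

As in \cite[Section 5]{KY}, the map $\phi_{ij}$ goes from the set $(j)$ to the set
$(i)$. For a silting object $M$ put
\[\cu_M=\{Y\in\cd\mid\Hom(M,\Sigma^mY)=0\text{ for all }m>0\}.\]
The maps are given by the following rules.\footnote{In the arXiv version of
\cite[Section 5.7]{KY}, the second half of $\phi_{34}$ is printed with
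$\Sigma^{-1}$ in place of $\Sigma$. The identity $\phi_{34}=\phi_{31}\phi_{14}$
stated there shows that $\Sigma$ is meant.}
\begin{align*}
\phi_{31}(M)&=\bigl(\cu_M,\ \{Y\in\cd\mid\Hom(M,\Sigma^mY)=0\text{ for all }m<0\}\bigr),\\
\phi_{41}(M)&=\bigl(\add\langle\Sigma^mM\mid m\leq0\rangle,\
\add\langle\Sigma^mM\mid m\geq0\rangle\bigr),\\
\phi_{14}(\cc_{\geq0},\cc_{\leq0})&=\text{an additive generator of the co-heart},\\
\phi_{34}(\cc_{\geq0},\cc_{\leq0})&=\bigl((\Sigma^{-1}\cc_{\geq0})^\perp,\
(\Sigma\cc_{\leq0})^\perp\bigr),\\
\phi_{23}(\cc^{\leq0},\cc^{\geq0})&=\text{the simple objects of the heart},\\
\phi_{32}(X_1,\ldots,X_r)&=\bigl(\langle\Sigma^mX_i\mid m\geq0,\text{ all }i\rangle,\
\langle\Sigma^mX_i\mid m\leq0,\text{ all }i\rangle\bigr),
\end{align*}
and $\phi_{21}=\phi_{23}\phi_{31}$. In this section we show that they are well
defined. The remaining map $\phi_{12}$ of \cite{KY} is not needed for the proof; it
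is identified with $\phi_{21}^{-1}$ in Section~\ref{ss:rickard}.

\subsection{From $t$-structures to simple-minded collections and good aisles}

\begin{proposition}\label{p:from-t}
Let $(\cc^{\leq0},\cc^{\geq0})$ be a bounded $t$-structure on $\cd$ with length
heart $\ch$.
\begin{itemize}
\item[(a)] The simple objects $X_1,\ldots,X_r$ of $\ch$ form a simple-minded
collection, and $\phi_{32}(X_1,\ldots,X_r)=(\cc^{\leq0},\cc^{\geq0})$.
\item[(b)] The aisle $\cc^{\leq0}$ is good.
\end{itemize}
\end{proposition}

\begin{proof}
(a) There are finitely many simple objects by Proposition~\ref{p:loewy}. The
conditions on morphisms follow from Schur's lemma and the definition of a
$t$-structure. Each $Y$ is an iterated extension of the $\Sigma^{-m}H^m(Y)$, and each
$H^m(Y)$ is an iterated extension of the $X_i$. This gives generation and the
description of both halves.

(b) Condition (A1) holds for any aisle. For large $a$ we have
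$\Sigma^aS\in\cc^{\leq0}$ and $X_1,\ldots,X_r\in\cd^{\leq a}$, which together with
(a) gives (A2). Finally $\cc^{\leq0}=\Sigma\cc^{\leq0}*\ch$, so
Proposition~\ref{p:loewy} and Lemma~\ref{l:criterion} apply.
\end{proof}

\subsection{From silting objects to $t$-structures and co-$t$-structures}

\begin{proposition}\label{p:from-silting}
Let $M$ be a silting object of $\cp$.
\begin{itemize}
\item[(a)] $\cu_M$ is a good aisle.
\item[(b)] $t(\cu_M)=\phi_{31}(M)$, and this $t$-structure has a length heart.
\item[(c)] $w(\cu_M)=\phi_{41}(M)$, and this co-$t$-structure has co-heart $\add M$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\cu=\cu_M$ and $\cm=\add M\subseteq\cu$.

(a) Condition (A1) is clear. If $M\in\cp_{\geq-a}$, then $\cd^{\leq-a}\subseteq\cu$.
The objects $Q$ with $\Hom(Q,\Sigma^n\cu)=0$ for all large $n$ form a thick
subcategory. It contains $M$, hence $\Lambda$, and so $\cu\subseteq\cd^{\leq a}$ for
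large $a$. This proves (A2).

Let $Y\in\cu$, and let $Z$ be the cone of a right $\cm$-approximation of $Y$. The
long exact sequence for $\Hom(M,-)$ shows that $\Hom(M,\Sigma^mZ)=0$ for $m\geq0$,
that is, $Z\in\Sigma\cu$. Thus $\cu=\cm*\Sigma\cu$, and $\cu$ is good by
Lemma~\ref{l:criterion}. By iteration,
\begin{equation}\label{eq:resolution}
\cu=\cm*\Sigma\cm*\cdots*\Sigma^{n}\cm*\Sigma^{n+1}\cu\qquad\text{for all }n\geq0.
\end{equation}

(b) By \eqref{eq:resolution} and \eqref{eq:far}, an object $Y$ lies in
$(\Sigma\cu)^\perp$ if and only if $\Hom(\Sigma^mM,Y)=0$ for all $m>0$. So
$t(\cu)=\phi_{31}(M)$, and the heart consists of the $Y$ with $\Hom(M,\Sigma^mY)=0$
for all $m\neq0$. On the heart, $\Hom(M,-)$ is therefore exact. It annihilates no
non-zero object of the heart, since $\Lambda\in\thick(M)$. Hence each $Y$ in the
heart has length at most $\dim\Hom(M,Y)$.

(c) Both halves of $w(\cu)$ contain $M$, so they contain the corresponding halves of
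$\phi_{41}(M)$. Conversely, if $Y\in\cu\cap\cp$, then \eqref{eq:resolution},
\eqref{eq:far} and \eqref{eq:split} give $Y\in\add(\cm*\cdots*\Sigma^n\cm)$ for
large $n$. If $Y\in{}^\perp(\Sigma\cu)$, choose $n\geq0$ with
\[Y\in\Sigma^{-n}\cu=\Sigma^{-n}\cm*\cdots*\cm*\Sigma\cu.\]
Then $Y\in\add(\Sigma^{-n}\cm*\cdots*\cm)$ by \eqref{eq:split}. For $Y$ in the
co-heart we can take $n=0$, which gives $Y\in\cm$.
\end{proof}

\subsection{From co-$t$-structures to silting objects}

\begin{proposition}\label{p:from-cot}
Every bounded co-$t$-structure $(\cc_{\geq0},\cc_{\leq0})$ on $\cp$ equals
$\phi_{41}(M)$ for some silting object $M$.
\end{proposition}

\begin{proof}
Let $\ca$ be the co-heart. For $Y\in\cc_{\leq0}$ take a triangle
$Y'\to Y\to Y''\to\Sigma Y'$ with $Y'\in\cc_{\geq0}$ and $Y''\in\Sigma\cc_{\leq0}$.
Then $Y'\in\Sigma^{-1}Y''*Y\subseteq\cc_{\leq0}$. Thus
$\cc_{\leq0}\subseteq\ca*\Sigma\cc_{\leq0}$.

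By boundedness, some shift $Y$ of $\Lambda$ lies in $\cc_{\leq0}$, and
$Y\in\Sigma^n\cc_{\geq0}$ for some $n\geq0$. Iterating the inclusion above, we find
$A_0,\ldots,A_n\in\ca$ with
\[Y\in A_0*\Sigma A_1*\cdots*\Sigma^nA_n*\Sigma^{n+1}\cc_{\leq0}.\]
Put $M=A_0\oplus\cdots\oplus A_n$. Since $\Hom(Y,\Sigma^{n+1}\cc_{\leq0})=0$, we get
$\Lambda\in\thick(M)$ from \eqref{eq:split}. Since $M\in\ca$, we have
$\Hom(M,\Sigma^mM)=0$ for $m>0$. So $M$ is silting. The halves of the
co-$t$-structure $\phi_{41}(M)$ are contained in $\cc_{\geq0}$ and $\cc_{\leq0}$, and
hence the two co-$t$-structures are equal.
\end{proof}

\subsection{From simple-minded collections to $t$-structures}

\begin{proposition}\label{p:from-smc}
For every simple-minded collection $X_1,\ldots,X_r$ there is a bounded
$t$-structure on $\cd$ with length heart whose simple objects are $X_1,\ldots,X_r$.
\end{proposition}

\begin{proof}
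Let $\cu_0$ and $\cv_0$ be the extension closures of the $\Sigma^mX_i$ with $m\geq0$
and with $m<0$, respectively. Then $\cu=\add\cu_0$ satisfies (A1), and
$\Hom(\cu,\cv_0)=0$.

Let $Y\in\cd$. As the $X_i$ generate $\cd$, the object $Y$ is a direct summand of
some $Z\in Y_1*\cdots*Y_n$, where each $Y_k$ is a shift of some $X_i$. Suppose that
$Y_k=\Sigma^pX_i$ and $Y_{k+1}=\Sigma^qX_j$ with $p<0\leq q$. Every morphism
$Y_{k+1}\to\Sigma Y_k$ is zero or invertible, so every object of $Y_k*Y_{k+1}$ is
isomorphic to $Y_k\oplus Y_{k+1}$ or to $0$. Hence $Z$ lies in the product obtained
by interchanging these two factors, or in the one obtained by deleting both. Either
move lowers the number of pairs of factors in which a negative shift precedes a
non-negative one. After finitely many moves we obtain a triangle
$U\to Z\to V\to\Sigma U$ with $U\in\cu_0$ and $V\in\cv_0$. The composite
$U\to Z\to Y$ is then a right $\cu$-approximation. By Lemma~\ref{l:wakamatsu},
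$(\cu,(\Sigma\cu)^\perp)$ is a $t$-structure. Its heart $\ch$ contains the $X_i$.

Let $A$ be a non-zero subobject of $X_i$ in $\ch$. We have $\Hom(\cu,A)\neq0$ and
$\Hom(\Sigma\cu,A)=0$, so there is a non-zero morphism $X_j\to A$ for some $j$. The
composite $X_j\to A\to X_i$ is non-zero, hence invertible, and so $A=X_i$. Thus the
$X_i$ are simple in $\ch$.

Finally, consider the objects $Y$ which have a shift in each half of the
$t$-structure and for which every $H^m(Y)$ has a finite composition series with
factors among the $X_i$. They form a thick subcategory containing the $X_i$, which
is therefore all of $\cd$. This proves the remaining assertions.
\end{proof}

\section{Bijectivity of the maps}\label{s:bijections}

\subsection{The main theorem}\label{ss:proof}

\begin{theorem}\label{t:main}
Let $\Lambda$ be a finite-dimensional algebra over a field. The maps $\phi_{ij}$ of
Section~\ref{s:maps} are bijections between the sets \emph{(1)}, \emph{(2)},
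\emph{(3)} and \emph{(4)}. They satisfy $\phi_{14}=\phi_{41}^{-1}$,
$\phi_{32}=\phi_{23}^{-1}$ and $\phi_{34}\phi_{41}=\phi_{31}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:from-silting}, the map $\phi_{41}$ factors as
\[(1)\xrightarrow{\ M\mapsto\cu_M\ }\{\text{good aisles}\}\xrightarrow{\ w\ }(4).\]
It is surjective by Proposition~\ref{p:from-cot}. It is injective, with inverse
$\phi_{14}$, because $\phi_{41}(M)$ has co-heart $\add M$. As $w$ is injective by
Lemma~\ref{l:good}~(c), both arrows are bijections.

In particular every good aisle is of the form $\cu_M$. So $t$ maps good aisles to
(3), by Proposition~\ref{p:from-silting}~(b). The map $t$ is clearly injective, and
it is onto (3) by Proposition~\ref{p:from-t}~(b). Hence
$\phi_{31}:M\mapsto t(\cu_M)$ is bijective. The equality
$\phi_{34}\phi_{41}=\phi_{31}$ is immediate from the definitions, so $\phi_{34}$ is
bijective too.

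By Proposition~\ref{p:from-t}~(a), $\phi_{32}\phi_{23}$ is the identity, and by
Proposition~\ref{p:from-smc}, $\phi_{23}$ is surjective. So these two maps are
mutually inverse, and $\phi_{21}=\phi_{23}\phi_{31}$ is bijective.
\end{proof}

Explicitly, the silting object $M$ attached to a length heart with aisle $\cu$ is
given by $\add M=\cu\cap{}^\perp(\Sigma\cu)$.

\subsection{Hom-duality and Rickard's construction}\label{ss:rickard}
From now on $M=M_1\oplus\cdots\oplus M_r$ is a \emph{basic} silting object, that is,
the $M_i$ are indecomposable and pairwise non-isomorphic. Let $\cu=\cu_M$, and let
$\ch$ be the heart of $\phi_{31}(M)$.

\begin{corollary}\label{c:duality}
The heart $\ch$ is equivalent to $\mod\End(M)$. Its simple objects can be numbered
$X_1,\ldots,X_r$ so that $H^0(M_i)$ is the projective cover of $X_i$, and then
\[\Hom(M_i,\Sigma^mX_j)\cong
\begin{cases}\End(X_j)&\text{if $i=j$ and $m=0$},\\0&\text{otherwise.}\end{cases}\]
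\end{corollary}

\begin{proof}
The triangle expressing $M\in\Sigma\cu*H^0(M)$ gives $\Hom(H^0(M),A)\cong\Hom(M,A)$
for $A\in\ch$, and also $\End(M)\cong\Hom(M,H^0(M))$. By the proof of
Proposition~\ref{p:from-silting}~(b), $H^0(M)$ is thus a projective generator of the
length category $\ch$, and $H^0$ identifies its endomorphism algebra with $\End(M)$.
The assertions follow by Morita theory.
\end{proof}

We recall the definition of $\phi_{12}$ from \cite[Section 5.6]{KY}, which takes
place in $\cd(\Mod\Lambda)$. Given a simple-minded collection $X_1,\ldots,X_r$ and
an index $i$, put $Y_0=X_i$ and form triangles
\[Z_n\xrightarrow{\alpha_n}Y_n\xrightarrow{\beta_n}Y_{n+1}\to\Sigma Z_n.\]
Here $Z_n$ is a direct sum of copies of the $\Sigma^mX_j$ with $m<0$, and for each
such $(j,m)$ the corresponding components of $\alpha_n$ form a basis of
$\Hom(\Sigma^mX_j,Y_n)$ over $\End(X_j)$. Let $T_i$ be the homotopy colimit of the
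$Y_n$. Then $\phi_{12}(X_1,\ldots,X_r)=\bigoplus_i\nu^{-1}T_i$, where $\nu$ is the
derived Nakayama functor. We use the standard facts that $\nu^{-1}\nu P\cong P$ and
that $\Hom(Y,\nu P)$ is the $K$-dual of $\Hom(P,Y)$, for $P\in\cp$ and $Y\in\cd$
\cite[I.4.6]{Ha}.

\begin{proposition}\label{p:rickard}
The map $\phi_{12}$ is inverse to $\phi_{21}$. In particular it is a bijection.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:main} we may assume that the $X_j$ are as in
Corollary~\ref{c:duality}, and we must show that $T_i\cong\nu M_i$. The space
$\Hom(\Sigma^mX_j,\nu M_i)$ vanishes unless $(j,m)=(i,0)$, and in that case it has
the same dimension as $\End(X_i)$. Choose a non-zero morphism $X_i\to\nu M_i$. Since
$\Hom(Z_n,\nu M_i)=0$, it extends successively to all $Y_n$, and hence to a morphism
$f:T_i\to\nu M_i$.

We compute $\Hom(\Sigma^mX_j,T_i)$ as in \cite[Lemma 5.4]{Ri}. The cohomology of the
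$Y_n$ and $Z_n$ is uniformly bounded below. On such families $\Hom(\Sigma^mX_j,-)$
commutes with direct sums, because \eqref{eq:brutal} allows us to replace
$\Sigma^mX_j$ by an object of $\cp$. So $\Hom(\Sigma^mX_j,T_i)$ is the colimit of the
spaces $\Hom(\Sigma^mX_j,Y_n)$. The map $\Hom(\Sigma^mX_j,\alpha_n)$ is surjective
for $m<0$, bijective for $m=-1$, and has zero source for $m\geq0$. Hence
$\Hom(\Sigma^mX_j,\beta_n)$ is zero for $m<0$ and bijective for $m\geq0$. The colimit
is therefore $\End(X_i)$ for $(j,m)=(i,0)$ and zero otherwise.

It follows that all maps $\Hom(\Sigma^mX_j,f)$ are bijective. As
$\Lambda\in\thick(X_1,\ldots,X_r)$, the morphism $f$ is an isomorphism.
\end{proof}

\section{Partial orders and mutations}\label{s:mutation}

\subsection{Partial orders}
The orders of \cite[Section 7]{KY} are as follows. One has $M\geq M'$ if
$\Hom(M,\Sigma^mM')=0$ for all $m>0$, and $\{X_j\}\geq\{X'_j\}$ if
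$\Hom(X'_i,\Sigma^mX_j)=0$ for all $m<0$ and all $i,j$. The $t$-structures are
ordered by inclusion of $\cc^{\leq0}$, and the co-$t$-structures by inclusion of
$\cc_{\leq0}$.

\begin{theorem}\label{t:order}
The maps $\phi_{ij}$ are isomorphisms of partially ordered sets.
\end{theorem}

\begin{proof}
We show that each relation $\geq$ amounts to the inclusion $\cu\supseteq\cu'$ of the
corresponding good aisles. For (3) this is the definition, and for (4) it is
Lemma~\ref{l:good}~(c). For (2) the relation says that all $X'_i$ lie in
${}^\perp(\Sigma^{-1}\cc^{\geq0})=\cu$, and $\cu'$ is the extension closure of their
non-negative shifts. For (1) it says that $M'\in\cu$. This is equivalent to
$\cu'\subseteq\cu$ by \eqref{eq:resolution} for $M'$, since
$\Sigma^{n+1}\cu'\subseteq\cu$ for large $n$.
\end{proof}

\subsection{Mutations}
Keep the notation of Corollary~\ref{c:duality} and fix $i$. Put
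$N=\bigoplus_{j\neq i}M_j$, $\cf=\langle X_i\rangle$ and $\ct=\ch\cap{}^\perp X_i$.
Then $(\ct,\cf)$ is a torsion pair in the length category $\ch$. The \emph{left
mutations} at $i$ of the four structures attached to $M$ are the following
\cite[Section 7]{KY}.
\begin{itemize}
\item[(1)] The object $M'=N\oplus M'_i$, where $M_i\to E\to M'_i\to\Sigma M_i$ is the
triangle on a minimal left $\add N$-approximation.
\item[(2)] The collection consisting of $X'_i=\Sigma X_i$ and, for $j\neq i$, the
cone $X'_j$ of a minimal left $\cf$-approximation of $\Sigma^{-1}X_j$.
\item[(3)] The $t$-structure with aisle
$\cu'=\{Y\in\cu\mid H^0(Y)\in\ct\}=\cu\cap{}^\perp X_i$.
\item[(4)] The co-$t$-structure with second half
$\add\langle\Sigma^m(N\oplus\Sigma M_i)\mid m\geq0\rangle$.
\end{itemize}
\emph{Right mutations} are defined dually. We quote two facts that underlie these
definitions. Left and right mutation at $i$ are mutually inverse operations on basic
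silting objects \cite[Theorem 2.31 and Proposition 2.33]{AI}. The class $\cu'$ is the
aisle of a bounded $t$-structure whose heart $\ch'$ has the torsion pair
$(\Sigma\cf,\ct)$ \cite[Section I.2]{HRS}.

\begin{theorem}\label{t:mutation}
The maps $\phi_{ij}$ are compatible with left and with right mutation.
\end{theorem}

\begin{proof}
(a) \emph{Co-$t$-structures.} We have $M'_i\in E*\Sigma M_i$ and
$\Sigma M_i\in M'_i*\Sigma E$. So the subcategory in (4) is the second half of
$\phi_{41}(M')$.

(b) \emph{$t$-structures.} The class $\cu'$ contains $\Sigma\cu$ and $N$, hence $M'$.
So $\cu_{M'}\subseteq\cu'$ by \eqref{eq:resolution} for $M'$ with $n$ large.
Conversely, $\cu_{M'}$ contains $N$ and $\Sigma M$ by (a), and hence contains
$\Sigma\cu$ by Theorem~\ref{t:order}. Let $Y\in\cu'$. As $X_i$ is not a quotient of
$H^0(Y)$, there is an epimorphism $H^0(N')\to H^0(Y)$ with $N'\in\add N$. It is
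induced by a morphism $N'\to Y$, because $\Hom(N',\Sigma^2\cu)=0$. The cone of this
morphism lies in $\Sigma\cu$, so $Y\in\cu_{M'}$. Thus $\cu'=\cu_{M'}$.

(c) \emph{Simple-minded collections.} By (b) and Corollary~\ref{c:duality}, $\ch'$ is
a length category with $r$ simple objects. Each of them lies in $\Sigma\cf$ or in
$\ct$. A simple object in $\Sigma\cf=\langle\Sigma X_i\rangle$ is isomorphic to
$\Sigma X_i$, and there is one since $\Sigma\cf$ is closed under quotients in $\ch'$.

Let $L\in\ct$ be one of the other $r-1$ simple objects. Choose an exact sequence
$0\to W\to L\to X_j\to0$ in $\ch$; necessarily $j\neq i$. Let $W'$ be the torsion
part of $W$. The sequence $0\to W'\to L\to L/W'\to0$ has terms in $\ct$, so it is
also exact in $\ch'$. As $L/W'\neq0$, we get $W'=0$, that is, $W\in\cf$. Now
$\Hom(L,\cf)=0$ since $L\in\ct$, and $\Hom(L,\Sigma\cf)=0$ by Schur's lemma in
$\ch'$. Hence the connecting morphism $\Sigma^{-1}X_j\to W$ induces bijections
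$\Hom(W,F)\to\Hom(\Sigma^{-1}X_j,F)$ for all $F\in\cf$. It is therefore a minimal
left $\cf$-approximation, and $L\cong X'_j$. Non-isomorphic $L$ give different $j$, so
every $j\neq i$ occurs. The numbering matches that of $M'$, since
$\Hom(M_j,X'_j)\neq0$ for $j\neq i$.

(d) \emph{Right mutations.} Every basic silting object is a left mutation at $i$. So
it suffices to check that right mutation takes the structures attached to $M'$ back
to those attached to $M$. For (2), the morphism $W\to X'_j$ in (c) has cone $X_j$,
and it is a minimal right $\cf$-approximation because
$\Hom(\cf,X_j)=0=\Hom(\cf,\Sigma^{-1}X_j)$. For (3), right mutation replaces the
torsion pair $(\Sigma\cf,\ct)$ by $(\ct,\cf)$, which gives back the heart $\ch$. For
(4), the first half of the right mutation is
$\add\langle\Sigma^m(N\oplus\Sigma^{-1}M'_i)\mid m\leq0\rangle$. This is the first
half of $\phi_{41}(M)$, since $M_i\in\Sigma^{-1}M'_i*E$ and
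$\Sigma^{-1}M'_i\in\Sigma^{-1}E*M_i$.
\end{proof}

\end{document}
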